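\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Relativistic Particles and Their Fifteen Commutator Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the extensions of the Poincar\'e algebra by velocity-dependent invariances of the massless particle whose charges are of degree one in the momentum and polynomial in the position. In every dimension $D\geq 3$ there are exactly fifteen such algebras, counting the Poincar\'e algebra itself. They are the conformal algebra, its unique extension, and thirteen algebras of vector fields on null infinity, among them the BMS, generalized BMS, Weyl BMS and Newman--Unti algebras. Exactly two of the fifteen are realized by the massive particle. Seven are realized by every massless superparticle, and seven others only when $D=3$.
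\end{abstract}

\section{Introduction}

The free relativistic particle is one of the few systems for which one may hope to know every possible pattern of symmetry and symmetry breaking. Chagas-Filho [1] studied its invariances through the commutators of the associated vector fields. He proposed to enlarge the conformal algebra of the massless theory by multiplying its generators by $1+\beta(\dot x^2)$, and he pictured the appearance of a mass as a chain of breakings from this algebra down to the Poincar\'e algebra. On a solution, however, $\dot x^2=0$, and the new generators become constant multiples of the old ones. Two questions therefore remain. Which velocity-dependent extensions act nontrivially on the motions? Which algebras can occur along such a chain?

Charges polynomial in the momentum are well understood. They are the conformal Killing tensors, and they are generated by the conformal charges [2]; the supersymmetric case is studied in [3]. Non-polynomial charges lead to the algebras of null infinity. These include the BMS algebra [4], the Newman--Unti algebra and its truncations [5,6], the generalized BMS algebra [7], the Weyl BMS algebra [8] and the Carrollian diffeomorphisms [9]. A recent comparison of the boundary conditions behind such algebras is given in [10]. Several of them have been realized in the momentum space of a free field [11--13]. The authors of [13] tried to add the conformal boosts and could not close the algebra; conformal extensions of other kinds are proposed in [14]. To our knowledge, it has not been determined which algebras are possible.

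We solve this problem for the transformations that leave the first-order Lagrangian invariant with no boundary term. Their charges are of degree one in the momentum. Our main result, Theorem 2, is that the algebra of these charges, taken polynomial in the position, has exactly fifteen subalgebras containing the Poincar\'e algebra. We assume no boundary condition or Carrollian structure, and we do not assume that the transformations act on null infinity.

Section two introduces the vector fields and the fifteen algebras. Section three finds those that survive a mass. Section four treats the massless particle and proves that the list is complete. Section five deals with superparticles, and section six contains our conclusions.

\section{Vector fields on the space of light rays}

We work in Minkowski space of dimension $D=n+2\geq3$ and signature $(-+\dots+)$. All algebras are real. The light ray through $(t,\vec x)$ with direction $q\in S^n$ is labelled by $q$ and
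\begin{equation}
u=t-q\cdot\vec x,\qquad y=(q\cdot\vec x)\,q-\vec x\in T^*_qS^n. \tag{1}
\end{equation}
The space of rays carries the contact form $du-y\cdot dq$ (see, for instance, [15]). In cotangent coordinates, a function $f(u,q,y)$ defines the contact vector field
\begin{equation}
(f-y\cdot f_y)\partial_u-f_y\cdot\partial_q+(f_q+yf_u)\cdot\partial_y, \tag{2}
\end{equation}
where subscripts denote derivatives. The commutator of two such fields is the field of the function
\begin{equation}
[f,g]=(f-y\cdot f_y)g_u-(g-y\cdot g_y)f_u+f_q\cdot g_y-f_y\cdot g_q. \tag{3}
\end{equation}
For $f=a(u,q)-Y(u,q)\cdot y$, the field (2) is the lift of the vector field $a\partial_u+Y\cdot\partial_q$ on null infinity $\R\times S^n$.

Let $\A=\bigoplus_lH_l$ be the ring of polynomials on $S^n$, with $H_l$ the spherical harmonics of degree $l$. Let $\X$ be the polynomial vector fields on $S^n$. Let $\Sigma_j$ be the polynomial symmetric tensor fields of rank $j$, regarded as functions of degree $j$ in $y$, so that $\Sigma_0=\A$. The polynomials in $u,q,y$ form a Lie algebra
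\begin{equation}
\K=\bigoplus_{k\geq0}\K_k,\qquad \K_k=\bigoplus_{i+j=k}u^i\Sigma_j,\qquad [\K_k,\K_{k'}]\subset\K_{k+k'-1}. \tag{4}
\end{equation}
Thus we allow finite multipole expansions. Smooth functions are treated at the end of section four.

For $Y\in\X$ we put
\begin{equation}
\hat Y=-Y\cdot y+\tfrac1n\,u\dv Y. \tag{5}
\end{equation}
Let $L_Y$ be the Lie derivative at fixed $u$. For $a,b,T\in\A$ and $\sigma\in\Sigma_j$, equation (3) gives
\begin{align}
[T,f]&=Tf_u+\nabla T\cdot f_y, \tag{6a}\\
[-Y\cdot y,f]&=L_Yf, \tag{6b}\\
[ua,u^i\sigma]&=(i+j-1)\,u^ia\sigma+u^{i+1}\nabla a\cdot\sigma_y, \tag{6c}\\
[u^2,u^i\sigma]&=(i+2j-2)\,u^{i+1}\sigma, \tag{6d}\\
[u^ia,u^kb]&=(k-i)\,u^{i+k-1}ab, \tag{6e}\\
[\hat Y,u^ia]&=u^i\big(Y(a)+\tfrac{i-1}{n}\,a\dv Y\big),\qquad [\hat Y,\hat Y']=\widehat{[Y,Y']}. \tag{6f}
\end{align}

The Lorentz algebra $\mathfrak l\subset\X$ is spanned by the rotations and the boosts $Z_\varphi=\nabla\varphi$, $\varphi\in H_1$. The translations are $H_0+H_1$ and the dilatation is $u$. The Poincar\'e, Weyl and conformal algebras are
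\begin{equation}
\begin{gathered}
\mathfrak p=\hat{\mathfrak l}+H_0+H_1,\qquad \mathfrak w=\mathfrak p+\R u,\\
\mathfrak c=\mathfrak w+\operatorname{span}\{u^2+y^2,\ 2uy^i+(u^2-y^2)q^i\}.
\end{gathered} \tag{7}
\end{equation}
By (6e) and (6f), we obtain ten more subalgebras
\begin{equation}
\hat\h+\mathfrak v,\qquad \h=\mathfrak l\ \text{ or }\ \X, \tag{8}
\end{equation}
with $\mathfrak v$ one of the five spaces in the table.
\begin{center}
\begin{tabular}{l|l|l}
$\mathfrak v$ & $\h=\mathfrak l$ & $\h=\X$ (superrotations)\\ \hline
$\A$ & BMS & generalized BMS\\
$\A+\R u$ & BMS with dilatation & gen.\ BMS with dilatation\\
$\A+u\A$ & BMS with superdilatations & Weyl BMS\\
$\A+u\A+u^2\A$ & $sl(2)$ currents and Lorentz & $sl(2)$ currents and $\X$\\
$\A[u]$ & Newman--Unti & Carrollian diffeomorphisms
\end{tabular}
\end{center}
The last two of our fifteen algebras are
\begin{equation}
\mathfrak d=\A[u]+\Sigma_1[u]\qquad\text{and}\qquad\K, \tag{9}
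\end{equation}
where $\mathfrak d$ consists of all polynomial vector fields on null infinity.

We shall use the following standard fact [16]. The quadratic Casimir operator $C$ of $\mathfrak l$ acts on trace-free symmetric tensor densities of rank $s$ and scaling dimension $\Delta$ as the number
\begin{equation}
C=\Delta(\Delta-n)+s(s+n-2). \tag{10}
\end{equation}
For the action of $\hat{\mathfrak l}$, this gives $C=n+1$ on $\A$, $C=0$ on $u\A$, and $C=2n$ on $\hat\X$. For the action of $\mathfrak l$ by Lie derivatives, $\Sigma_j$ has $\Delta=-j$. Then $C=0$ on $\Sigma_0$ and $C=2n$ on $\Sigma_1$, while $C=2n+4$ and $4n+4$ on the trace and trace-free parts of $\Sigma_2$. An invariant subspace contains the eigencomponents of each of its elements.

We also need two lemmas. The first belongs to the theory of the principal series [16], and a flat-space relative of part (b) is in [17]. We prove it because the low dimensions need care.

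\medskip\noindent\textbf{Lemma 1.} \emph{(a) The only nonzero proper Lorentz submodule of $\A$ is $H_0+H_1$, and that of $u\A$ is $\R u$. (b) A Lorentz submodule $\h\subset\X$ containing $\mathfrak l$ is $\mathfrak l$ or $\X$.}

\medskip\noindent\emph{Proof.} (a) For $h\in H_l$ and $\varphi\in H_1$, write $\varphi h=h_++h_-$ with $h_\pm\in H_{l\pm1}$. For suitable $\varphi$ and $h$ we have $h_+\neq0$, and also $h_-\neq0$ if $l\geq1$. The Laplacian acts on $H_l$ as $-\lambda_l$, where $\lambda_l=l(l+n-1)$. Applying it to $\varphi h$ gives
\begin{equation}
Z_\varphi(h)=-l\,h_++(l+n-1)\,h_-. \tag{11}
\end{equation}
Since $\dv Z_\varphi=-n\varphi$, equation (6f) becomes
\begin{equation}
[\hat Z_\varphi,u^ih]=u^i\big(-(l+i-1)\,h_++(l+n-i)\,h_-\big). \tag{12}
\end{equation}
A submodule is a sum of spaces $u^iH_l$. For $i=0,1$, the boosts always lower $l\geq 1$, and they raise $l$ except when $l=1-i$. This proves (a).

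(b) Write $\X=\nabla\A\oplus\X_0$, with $\X_0$ the divergence-free fields. We first show that $\h$ contains both parts of each of its elements.

For $n=1$, $\X_0$ is the trivial representation of the rotations, which does not occur in $\nabla\A$. For $n\geq3$ and $l\geq1$, Frobenius reciprocity shows that $H_l$ occurs in $\X$ with multiplicity $\dim\operatorname{Hom}_{SO(n)}(H_l,\R^n)=1$, so it does not occur in $\X_0$. In both cases the claim follows from rotation invariance.

For $n=2$, the complexification of $\mathfrak l$ is $sl(2)\oplus sl(2)$. The Casimir operator of the holomorphic factor is a nonzero constant on fields of type $(1,0)$ and vanishes on those of type $(0,1)$. Hence $\h$ is invariant under the complex structure $J$ of $S^2$. It is therefore a sum of blocks $\nabla H_l\oplus J\nabla H_l$, and the claim follows again.

Now suppose $\h\neq\mathfrak l$. For every $Y\in\X$,
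\begin{equation}
\dv[Z_\varphi,Y]=Z_\varphi(\dv Y)+nY(\varphi). \tag{13}
\end{equation}
If $\h$ contained no $\nabla H_l$ with $l\geq2$, all its divergences would lie in $H_1$. By (13), each $Y\in\h\cap\X_0$ would then have linear Cartesian components $Y(q^i)$, and so would be a rotation. This would give $\h=\mathfrak l$. Hence $\nabla H_l\subset\h$ for some $l\geq2$.

For $Y=\nabla h$ with $h\in H_l$, the right side of (13) is $(n-\lambda_l)Z_\varphi(h)$, and $\lambda_l\neq n$. By (11), $\nabla H_{l\pm1}\subset\h$. Repeating this gives $\nabla\A\subset\h$. Finally,
\begin{equation}
[Z_\varphi,\nabla h]=\nabla\big(Z_\varphi(h)\big)+2\varphi\nabla h, \tag{14}
\end{equation}
so $\h$ contains $\varphi\nabla h$ and hence $h\nabla\varphi$. These fields span $\X$, because $Y=\sum_iY(q^i)\nabla q^i$. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $W\subset\Sigma_j$ be a nonzero rotation-invariant $\A$-submodule. If $j=0$, or if $W$ is invariant under all $L_Y$, then $W=\Sigma_j$.}

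\medskip\noindent\emph{Proof.} By rotation invariance, the values of $W$ form a nonzero subspace of every fibre. The operators $L_{aY}-aL_Y=-(Y\cdot y)\nabla a\cdot\partial_y$ span $gl(n,\R)$ at each point, and this algebra acts irreducibly on symmetric tensors of rank $j$. So the values of $W$ fill every fibre. For $j=0$ this is automatic.

Choose a finite-dimensional rotation-invariant subspace of $W$ whose values fill the fibres, with an $L^2$-orthonormal basis $s_\alpha$. The bundle map $Es=\sum_\alpha\langle s_\alpha,s\rangle s_\alpha$, formed with the pointwise scalar product, is invertible and commutes with rotations. Its characteristic polynomial is therefore constant, and $E^{-1}$ is a polynomial in $E$. Every $s\in\Sigma_j$ then equals $\sum_\alpha\langle s_\alpha,E^{-1}s\rangle s_\alpha$, which lies in $W$. $\square$

\section{Relativistic particles}

The first-order form of the einbein action used in [1] is
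\begin{equation}
S=\int d\tau\,\big[p\cdot\dot x-\tfrac12e(p^2+m^2)\big]. \tag{15}
\end{equation}
A conserved charge is a smooth function $F(x,p)$ on the positive-energy mass shell with $p\cdot\partial F/\partial x=0$. Let $\g$ be one of the fifteen algebras. A \emph{realization} of $\g$ is a homomorphism $f\mapsto\tilde f$ into the Poisson algebra of conserved charges that sends $\mathfrak p$ to the usual Noether charges.

\medskip\noindent\textbf{Theorem 1.} \emph{For $m>0$, exactly two of the fifteen algebras have a realization: the Poincar\'e algebra and the BMS algebra.}

\medskip\noindent\emph{Proof.} The BMS realization is known [11,18]. With $\langle\ \rangle$ the mean over $S^n$, it is
\begin{equation}
\tilde T(p)=m^{n+2}\big\langle T(q)\,(p^0-\vec p\cdot q)^{-n-1}\big\rangle,\qquad T\in\A. \tag{16}
\end{equation}
The integrand has scaling dimension $n$, so (16) is Lorentz covariant. At rest it equals $m\langle T\rangle$, so it reproduces $p^\mu$ on the translations. Functions of $p$ commute, and all the BMS brackets follow.

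If $u\in\g$, then $[u,T]=-T$ requires $\{\tilde u,p^2\}=-2p^2=2m^2$. This is impossible, because $p^2$ is constant on the phase space.

The only remaining algebra is generalized BMS. In any realization, $\tilde T$ commutes with the translations and so depends only on $p$. Its value at rest is a rotation-invariant linear functional of $T$, and $T=1$ fixes it to be $m\langle T\rangle$. Take $0\neq h\in H_2$ and $Y=\nabla h$. By (6f),
\begin{equation}
[\hat Y,h]=|\nabla h|^2+\tfrac{2(n+1)}{n}\,h^2, \tag{17}
\end{equation}
which has positive mean. So the bracket of the two charges is nonzero at rest. But the differential of $\tilde h$ at rest defines a rotation-equivariant map $H_2\to\R^{n+1}$, which must vanish. Every bracket with $\tilde h$ therefore vanishes at rest, a contradiction. $\square$

\section{Massless relativistic particles}

We now set $m=0$ in (15). Let $F(x,p)$ satisfy $p\cdot\partial F/\partial x=\frac12\chi p^2$ for some function $\chi$, and consider
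\begin{equation}
\delta x^\mu=\frac{\partial F}{\partial p_\mu},\qquad \delta p_\mu=-\frac{\partial F}{\partial x^\mu},\qquad \delta e=\chi e. \tag{18}
\end{equation}
Without use of the equations of motion, the Lagrangian changes by
\begin{equation}
\delta L=\frac{d}{d\tau}\Big(p\cdot\frac{\partial F}{\partial p}-F\Big). \tag{19}
\end{equation}
The boundary term is absent precisely when $F$ is homogeneous of degree one in $p$. With $p=\dot x/e$, the variation $\delta x$ then depends only on $x$ and the direction of $\dot x$. The Poincar\'e, scale and conformal transformations of [1] are the case $F=\xi(x)\cdot p$.

On the cone $p^\mu=\omega(1,q)$, the charges of degree one are the functions $F=\omega f(u,q,y)$. Each of them gives an invariance (18). Indeed, extend $F$ off the cone by $\omega=|\vec p|$ and $q=\vec p/\omega$. Then $p\cdot\partial F/\partial x=\omega f_u(p^0-\omega)$, which is a multiple of $p^2$.

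At $t=0$ we have $p\cdot dx=-\omega(du-y\cdot dq)$. So $(u,-\omega)$ and $(q,\omega y)$ are canonical pairs, and
\begin{equation}
\{\omega f,\omega g\}=\omega[f,g]. \tag{20}
\end{equation}
The massless particle thus realizes all of $\K$, and every nonzero element acts nontrivially on its motions. The index $k$ in (4) is the degree of $F$ in $x$. Inserting (1) into $p^\mu$, $x^\mu p^\nu-x^\nu p^\mu$, $x\cdot p$ and $2x^\mu x\cdot p-x^2p^\mu$ gives the generators (7).

\medskip\noindent\textbf{Theorem 2.} \emph{For every $D\geq3$, the Lie algebras $\g$ with $\mathfrak p\subset\g\subset\K$ are exactly the fifteen algebras (7), (8) and (9).}

\medskip\noindent\emph{Proof.} In steps 1 to 5 we assume that $\g=\bigoplus_k\g_k$ with $\g_k\subset\K_k$. Step 6 shows that this always holds. By Lemma 1(a), $\g_0$ is $H_0+H_1$ or $\A$.

\medskip\noindent\emph{Step 1: $\g_0=H_0+H_1$.} Brackets with translations are derivatives with respect to $x^\mu$. For $f\in\g_k$, the $k$-th derivatives of $F=\omega f$ therefore lie in $\omega\g_0$ and are linear in $p$. Thus $F=\xi(x)\cdot p$, and its conservation is the conformal Killing equation. Since $D\geq3$, Liouville's theorem gives $\g\subset\mathfrak c$. The conformal boosts form an irreducible Lorentz module, and $[1,u^2+y^2]=2u$. Hence $\g$ is $\mathfrak p$, $\mathfrak w$ or $\mathfrak c$.

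\medskip\noindent\emph{Step 2: the component $\g_1$.} From now on $\g_0=\A$. The Casimir operator separates the two summands of $\K_1=\hat\X\oplus u\A$. Lemma 1 then gives
\begin{equation}
\g_1=\hat\h\oplus u\,\mathfrak m,\qquad \h\in\{\mathfrak l,\X\},\qquad \mathfrak m\in\{0,\R,\A\}. \tag{21}
\end{equation}

By (6a), the translations span all constant derivatives in $u$ and $y$ at each fixed $q$. Applying $k-2$ of them to $\g_k$ shows that each of the following properties passes from $\g_2$ to every $\g_k$ with $k\geq2$:
\begin{equation}
\text{being zero},\qquad\text{being independent of }y,\qquad\text{being affine in }y. \tag{22}
\end{equation}
In particular, if $\g_2=0$ we obtain the six algebras in the first three rows of the table.

\medskip\noindent\emph{Step 3: consequences of $\g_2\neq0$.} Let $f=\sigma^{AB}y_Ay_B+uV\cdot y+u^2b$ be a nonzero element of $\g_2$. For $T\in\A$, equation (6a) gives $[T,f]=\hat X_T+u\,m_T$, where
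\begin{equation}
X_T=-TV-2\sigma\nabla T,\qquad m_T=2bT+V(T)+\tfrac1n\dv(TV+2\sigma\nabla T). \tag{23}
\end{equation}
By (21), $X_T\in\h$ and $m_T\in\mathfrak m$.

The differential operator $T\mapsto m_T$ is not zero. Its second-order part is $2\sigma/n$. If $\sigma=0$, its first-order part is $(1+1/n)V$. If also $V=0$, it is multiplication by $2b$. Likewise $T\mapsto X_T$ is not zero unless $\sigma=V=0$.

A nonzero differential operator with polynomial coefficients has infinite-dimensional image on $\A$. Otherwise, by density, it would map all smooth functions into a finite-dimensional space of analytic sections. But some function supported in a small ball has a nonzero image, and that image is not analytic. We conclude that
\begin{equation}
\g_2\neq0\ \Longrightarrow\ u\A\subset\g,\qquad\qquad \g_2\not\subset u^2\A\ \Longrightarrow\ \K_1\subset\g. \tag{24}
\end{equation}

\medskip\noindent\emph{Step 4: $0\neq\g_2\subset u^2\A$.} By (22), $\g_k\subset u^k\A$ for $k\geq2$. We have $u\A\subset\g$ and $[ua,u^kb]=(k-1)u^kab$. By Lemma 2, each such $\g_k$ is $0$ or $u^k\A$, and in particular $\g_2=u^2\A$.

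If $\g_k\neq0$ for some $k\geq3$, differentiation in $u$ gives $\g_3=u^3\A$. Then $[u^2,u^kb]=(k-2)u^{k+1}b$ gives $\A[u]\subset\g$. We obtain the four algebras in the last two rows of the table.

\medskip\noindent\emph{Step 5: $\g_2\not\subset u^2\A$.} Now $\K_1\subset\g$. For $i+j\geq2$, let $W_{ij}$ be the space of $\sigma\in\Sigma_j$ such that $\g_{i+j}$ contains an element $u^i\sigma+O(u^{i+1})$. By (6b), it is invariant under all $L_Y$. By (6c), it is an $\A$-module, because $i+j-1\neq0$. Lemma 2 gives
\begin{equation}
W_{ij}=0\quad\text{or}\quad W_{ij}=\Sigma_j. \tag{25}
\end{equation}

The algebra $\mathfrak l$ acts on $\g_2$ by Lie derivatives, through (6b). The Casimir values listed after (10) are different on $u^2\Sigma_0$, $u\Sigma_1$ and $\Sigma_2$. Hence $\g_2$ is a sum of some of these three spaces, and it contains $\Sigma_2$ or $u\Sigma_1$.

If $\Sigma_2\subset\g$, the last term of (6c) gives nonzero elements of $\g\cap u\Sigma_1$. So $u\Sigma_1\subset\g$ in either case. The same term then gives $u^2\A\subset\g$. Next, (6d) gives $u^i\Sigma_1\subset\g$ for all $i\geq1$. Applying (6c) and (25) once more gives $u^{i+1}\A\subset\g$. Thus $\mathfrak d\subset\g$. If $\Sigma_2\not\subset\g$, then $\g=\mathfrak d$ by (22).

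Otherwise $\K_2\subset\g$. Suppose $\K_k\subset\g$ for some $k\geq2$. Equation (6d), together with $\mathfrak d\subset\g$, gives $u\K_k\subset\g$. For $0\neq\varphi\in H_1$,
\begin{equation}
[y^2,(\nabla\varphi\cdot y)^k]=2k\,\varphi\,y^2(\nabla\varphi\cdot y)^{k-1}\neq0. \tag{26}
\end{equation}
So $W_{0,k+1}=\Sigma_{k+1}$, and $\K_{k+1}\subset\g$. By induction, $\g=\K$.

\medskip\noindent\emph{Step 6: every $\g$ is graded.} For arbitrary $\g$, the terms of highest degree of its elements span a graded subalgebra $\g'\supset\mathfrak p$. This is one of the $3+6+4+2=15$ algebras just found.

If $u\in\g'$, then $u+T\in\g$ for some $T\in\A$. Since $C(u+T)=(n+1)T$, we have $u\in\g$. The operator $[u,\cdot\,]$ acts on $\K_k$ as $k-1$, so $\g$ is graded.

If $u\notin\g'$, then $\g'$ is the Poincar\'e, BMS or generalized BMS algebra. In the first case $\g=\mathfrak p$ by dimension. In the other two, $\K_0\subset\g\subset\K_0+\K_1$, so $\g$ is again graded. $\square$

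\medskip
The restriction to polynomials can be exchanged for scale invariance. We give the smooth functions $f(u,q,y)$ the topology of uniform convergence of all derivatives on compact sets.

\medskip\noindent\textbf{Corollary.} \emph{Let $\mathfrak G\supset\mathfrak p$ be a closed Lie algebra of smooth functions $f(u,q,y)$, invariant under finite translations, rotations and dilatations. Then $\mathfrak G$ is the closure of one of the fifteen algebras.}

\medskip\noindent\emph{Proof.} The algebra $\g=\mathfrak G\cap\K$ is one of the fifteen. Let $f\in\mathfrak G$, and let $f_k$ be its Taylor component of degree $k$ in $(u,y)$. Inductively,
\[
f_k=\lim_{\lambda\to0}\lambda^{-k}\Big(f(\lambda u,q,\lambda y)-\sum_{j<k}\lambda^jf_j\Big)\in\mathfrak G.
\]
The multipole components of $f_k$ are obtained by integration over rotations, so they lie in $\g_k$. Thus $f_k$ lies in the closure of $\g_k$. The same holds for every translate of $f$.

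If $\g_k=0$ for large $k$, all sufficiently high derivatives of $f$ in $(u,y)$ vanish everywhere, and $f$ is a finite sum of the $f_k$. If $\g=\hat\h+\A[u]$, then $f_{yy}=f_{uy}=0$ everywhere, so $f=a(u,q)-Y(q)\cdot y$ with $Y$ in the closure of $\h$. If $\g=\mathfrak d$, then $f_{yy}=0$ everywhere. In these two cases, and when $\g=\K$, polynomial approximation puts $f$ in the closure of $\g$. $\square$

\section{Superparticles}

The massless superparticle [19] has the action
\begin{equation}
S=\int d\tau\,\big[p_\mu(\dot x^\mu-i\theta^T\gamma^\mu\dot\theta)-\tfrac12ep^2\big]. \tag{27}
\end{equation}
Here $\theta$ is a real anticommuting spinor, possibly reducible, so any number of supersymmetries is allowed. The matrices $\gamma^\mu$ are real and symmetric, with $\gamma^0=1$ and $\{\gamma^i,\gamma^j\}=2\delta^{ij}$.

On the cone, $p_\mu\gamma^\mu=-2\omega\Pi$, where $\Pi=\frac12(1-q\cdot\gamma)$ is a projector. The $\kappa$-symmetry shifts $\theta$ by elements of $\ker\Pi$, with $\delta x^\mu=i\theta^T\gamma^\mu\delta\theta$. It leaves $p$ and $x\cdot p=-\omega u$ unchanged. We fix it by requiring $\theta\in E_q=\operatorname{im}\Pi$.

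In a local orthonormal frame $e_\alpha(q)$ of $E$, write $\theta=e_\alpha\psi^\alpha/(2\sqrt\omega)$. The canonical one-form becomes
\begin{equation}
-\omega(du-y'\cdot dq)+\tfrac i2\psi^\alpha d\psi^\alpha,\qquad y'=y+\tfrac{i}{2\omega}\psi^\alpha(e_\alpha^T\partial_qe_\beta)\psi^\beta. \tag{28}
\end{equation}
A realization now means a homomorphism into the real even functions on this phase space. We require that it send $\mathfrak p$ to the Noether charges and that $\tilde f=\omega f$ at $\theta=0$.

\medskip\noindent\textbf{Theorem 3.} \emph{Every superparticle (27) realizes $\mathfrak p$, $\mathfrak w$ and the five algebras $\hat{\mathfrak l}+\mathfrak v$. Each of the seven algebras containing $\hat\X$ is realized if and only if $D=3$. For $D=3$ all fifteen are realized.}

\medskip\noindent\emph{Proof.} The functions $\omega f(u,q)$ depend only on $p$ and $x\cdot p$. They are gauge invariant and transform under the Poincar\'e group as in the bosonic theory. By (28), their mutual brackets are also unchanged. Together with the Noether charges, they realize the first seven algebras.

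For $D=3$ the sphere is a circle, and we may choose local frames with $e_\alpha^T\partial_qe_\beta=0$. Then $y'=y$, and (20) holds on all of $\K$. It remains to check that the Lorentz charges have no spin term. In our gauge this term is proportional to $\theta^T\delta\theta$. For a boost it is $\theta^T\gamma^i\theta$, which vanishes because $\gamma^i$ is symmetric. For the rotation it is $\theta^T\gamma^1\gamma^2\theta$. This vanishes because $\gamma^1\gamma^2$ anticommutes with $q\cdot\gamma$, and so maps $E_q$ to its orthogonal complement.

Now let $n\geq2$, and suppose that $\hat\X$ is realized. Fix $q_0\in S^n$, and let $B\in sl(n,\R)$ act on $q_0^\perp$, with $Bq_0=0$. The projective vector fields
\begin{equation}
Y_B=Bq-(q\cdot Bq)\,q \tag{29}
\end{equation}
form a copy of $sl(n,\R)$ in $\X$. Both $Y_B$ and $\dv Y_B$ vanish at $q_0$. By (5), the differentials of the corresponding charges vanish at the point $q=q_0$, $\omega=1$, $u=y=\psi=0$.

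The linearizations of their Hamiltonian vector fields therefore represent $sl(n,\R)$ on the odd tangent space $E_{q_0}$. By (28), they preserve its positive definite scalar product. A noncompact simple Lie algebra has no nontrivial finite-dimensional orthogonal representation, so this representation is trivial. But for antisymmetric $B\neq0$, the field $Y_B$ is a rotation. It acts on $E_{q_0}$ by spin matrices, and these do not all vanish, since $\gamma^i\gamma^j$ is invertible. This is a contradiction. $\square$

\medskip
The failure of particular superrotation generators to close on fields with helicity was observed in [20]. Theorem 3 shows that no choice of $\theta$-dependent corrections removes it for the superparticle. The one algebra not covered for $D\geq4$ is $\mathfrak c$. Its fate is the classical question of superconformal invariance [21,3].

\section{Conclusions}

We have found all the algebras between the Poincar\'e algebra and the algebra $\K$ of degree-one invariances of the massless particle. Exactly two are maximal in $\K$: the conformal algebra $\mathfrak c$ and the algebra $\mathfrak d$ of vector fields on null infinity. Exactly thirteen lie in $\mathfrak d$. The familiar asymptotic symmetry algebras, with the few variants in our table, are thus all that can occur.

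The velocity-dependent extension of the conformal algebra sought in [1] exists and is unique in this class, namely $\K$. Any element outside $\mathfrak c$ generates it together with $\mathfrak c$. At the classical level, this accounts for the growing tower of generators met in [13]. The only maximal chain of breakings through the conformal algebra is $\K\supset\mathfrak c\supset\mathfrak w\supset\mathfrak p$, and all other maximal chains pass through $\mathfrak d$. By Theorem 1, a mass does not force a chain to end at the Poincar\'e algebra, since the BMS algebra survives.

The condition of degree one is needed for a finite list. Adding to the Poincar\'e charges the spaces $\omega^s\A$, for any set of real exponents $s$, always gives a Lie algebra. We have also required real generators, regular on the whole sphere, which excludes the meromorphic superrotations of [22]. For the superparticle we have treated the realization of the bosonic algebras. The classification of all superalgebras of charges containing the super-Poincar\'e algebra remains to be done.

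\end{document}
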